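\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{On the exponent relating additive doubling and energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Katz and Koester proved that a set $A$ with subtractive doubling $K$ in an abelian group is
polynomially related to a set with additive energy at least about $\frac{1}{K^{1-\epsilon}}$, where
$\epsilon=\frac1{37}$. Schoen and Shkredov obtained $\epsilon=\frac1{22}$. We show that the supremum of the
admissible exponents is exactly $3-\frac32\log_2 3=0.6225\ldots$. If the new set is required to lie in
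$A-A$, as it does in the earlier theorems, we show that every $\epsilon<\frac15$ is admissible.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be a finite nonempty subset of an abelian group $\ZZZ$ with
$$|A-A|\leq K|A|.$$
By the Cauchy-Schwarz inequality, the normalized additive energy
$$E(A)=|A|^{-3}|\{(a_1,a_2,a_3,a_4)\in A^4: a_1-a_2=a_3-a_4\}|$$
is at least $\frac1K$. Nothing better holds in general, as one sees by adding about $K$ random
elements to a subgroup. In that example, however, there is a set of energy $1$ close by, namely the subgroup.
Let us say that $A'$ is \emph{polynomially related} to $A$, with constant $C$, if
\begin{equation}\label{related}
|A'|\geq K^{-C}|A| \qquad\text{and}\qquad |A'-A|\leq K^{C}|A|.
\end{equation}

Katz and Koester \cite{KK} discovered that some polynomially related set, in fact a subset of $A-A$, always
has energy at least $K^{-\frac{36}{37}-o(1)}$. The best bound we know of is the following, which is
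Theorem 61 in the arXiv version of \cite{SS}.

\begin{theorem}[Schoen and Shkredov] If $|A-A|=K|A|$ with $K\geq 2$, then there is a subset $A'$ of $A$ or of
$A-A$ with
$$|A'|\gg \frac{|A|}{K^{\frac{25}{22}}\log K}\qquad\text{and}\qquad
E(A')\gg \frac{1}{K^{\frac{21}{22}}(\log K)^{\frac4{11}}}.$$
\end{theorem}

The question was motivated by the polynomial Freiman-Ruzsa conjecture. For groups of bounded exponent, that
conjecture is now a theorem of Gowers, Green, Manners and Tao \cite{GGMT1}, \cite{GGMT2}, and in such groups $A$ is
polynomially related to a subgroup. For general abelian groups, and already for the integers, it is open as
far as we know.

In general one cannot hope for energy $K^{-o(1)}$. A large cube in $\mathbb{Z}^d$ has doubling about $2^d$,
and by work of Shao \cite{Shao} the sets related to it have energy at most about $(\frac{4}{3\sqrt3})^d$. So
energy $\frac1{K^{1-\epsilon}}$ is out of reach once $\epsilon$ exceeds
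$$\epsilon_0=1-\log_2\frac{3\sqrt3}{4}=3-\frac32\log_2 3=0.6225\ldots.$$

We prove that cubes are the worst case. For every $\epsilon<\epsilon_0$ and in every abelian group, there is a
set polynomially related to $A$ with energy at least a constant multiple of $\frac1{K^{1-\epsilon}}$. This set lies in a
bounded iterated sumset of $A$. By a separate and much shorter argument, we find such a set inside $A-A$ itself
for every $\epsilon<\frac15$. The precise statements are in Theorem \ref{main}.

We have not determined the best exponent for subsets of $A-A$. Our results place it between $\frac15$ and
$\epsilon_0$. Also, our constant $C$ depends on $\epsilon$ and is much larger than $\frac{25}{22}$.

The proofs use Shannon entropy, and several of the ideas are borrowed. The argument inside $A-A$ is an entropic
treatment of the intersections $A\cap(A+t_1)\cap\dots\cap(A+t_n)$ used in \cite{KK} and \cite{SS}. The
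fibring identity, the descent through sums and fibres, and the near independence of the row and column sums of
an array come from \cite{GMT}, \cite{GGMT1} and \cite{GGMT2}. The maximal entropy of a sum over all couplings is studied in
\cite{GMT} and \cite{NNZ}. We couple in two stages, as in entropy proofs of reverse Brascamp-Lieb inequalities
(see \cite{CL}), and we exploit a minimizer in the manner of Petridis \cite{P}. Lemma \ref{Copies} is a relative
of the entropic Balog-Szemer\'edi-Gowers lemma \cite{T}, and binary expansions were used to control sums of dilates
by Bukh \cite{B}.

\section{Preliminary Lemmas}

Logarithms are to base $2$, except for $\ln$. We fix $A$ and $K$ as above and write
$$\ell=\log|A|,\qquad L=\log K,\qquad A^{(q)}=qA-qA.$$
The sets $A^{(q)}$ are symmetric and increase with $q$. The Pl\"unnecke-Ruzsa inequality (see \cite{P}) gives
$|A^{(q)}|\leq K^{2q}|A|$. In particular, any subset of $A^{(q)}$ of size at least $K^{-q}|A|$
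satisfies \eqref{related} with $C=2q+2$.

All random variables take finitely many values. We write $H$ for entropy and $I$ for mutual information, and
freely use the chain rule, submodularity and the data processing inequality. We also use the fact that if $Y_1,\dots,Y_k$
are conditionally independent given $P$, then $I(P;Y_1,\dots,Y_k)\leq\sum_i I(P;Y_i)$.

\vskip.125in

We begin with two inequalities for sums. By averaging, each remains true when everything is conditioned on a further
random variable.

\begin{lemma}\label{KV} If $T$ and $Y$ are conditionally independent given $P$, then
$$H(P+T+Y)-H(P+T)\leq H(P+Y)-H(P)+I(P;T)+I(P;Y).$$
\end{lemma}

\noindent{\it Proof.} Each of the pairs $(P+Y,T)$ and $(P+T,Y)$ determines $P+T+Y$, and together they
determine $(P,T,Y)$. By submodularity,
$$H(P+T+Y)+H(P,T,Y)\leq H(P+Y)+H(T)+H(P+T)+H(Y).$$
Now substitute $H(P,T,Y)=H(P)+H(T|P)+H(Y|P)$. \qed

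\vskip.125in

For independent variables this is the inequality of Kaimanovich and Vershik \cite{KV}. Iterating it, we have
\begin{equation}\label{KVsum}
H\Big(P+\sum_i Y_i\Big)-H(P)\leq\sum_i\big(H(P+Y_i)-H(P)\big)
\end{equation}
whenever $P,Y_1,Y_2,\dots$ are independent.

\begin{lemma}\label{Copies} Let $P$ and $Y$ be $\ZZZ$-valued random variables, and let $Y_1,\dots,Y_m$ be conditionally independent
copies of $Y$ given $P$. Then
$$H(Y_1+\dots+Y_m|P)-H(Y|P)\leq H(P)-H(Y)+m\big(H(P+Y)-H(P)\big)+2m^2I(P;Y).$$
\end{lemma}

\noindent{\it Proof.} Let $T_i=Y_1+\dots+Y_i$. Since $I(P;T_{i-1})\leq (i-1)I(P;Y)$, Lemma \ref{KV} gives
$$H(P+T_i)-H(P+T_{i-1})\leq H(P+Y)-H(P)+iI(P;Y).$$
Sum over $1\leq i\leq m$, and use $H(T_m|P)\leq H(P+T_m)$ and $H(Y|P)=H(Y)-I(P;Y)$. \qed

\vskip.125in

Next we give two forms of the fibring inequality. Let $H^*(X,Y)$ be the maximum of $H(X+Y)$ over all couplings of
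$X$ and $Y$. It depends only on the two distributions. On distributions supported in given finite sets it is
continuous, because a coupling can be adjusted to nearby marginals at a small cost in total variation.

\begin{lemma}\label{Fibre1} Let $X_1,X_2$ be independent, let $Y_1,Y_2$ be independent, and let
$k\in\mathbb{Z}$. Put $U=X_1+kX_2$ and $V=Y_1+kY_2$. There is a coupling $\pi$ of $U$ and $V$ with
$$H^*(U,V)+\sum_{u,v}\pi(u,v)H^*\big((X_2|U=u),(Y_2|V=v)\big)\leq H^*(X_1,Y_1)+H^*(X_2,Y_2).$$
\end{lemma}

\noindent{\it Proof.} Let $\pi$ be an optimal coupling of $U$ and $V$. Given $(U,V)=(u,v)$, couple $(X_2|U=u)$ and
$(Y_2|V=v)$ optimally. Then set $X_1=U-kX_2$ and $Y_1=V-kY_2$. The pairs $(X_1,X_2)$ and $(Y_1,Y_2)$ have their
original distributions, and the left side of the inequality is
$$H(U+V)+H(X_2+Y_2|U,V)\leq H(U+V,X_2+Y_2)=H(X_1+Y_1,X_2+Y_2).$$
This is at most the right side. \qed

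\vskip.125in

By a \emph{conditioned variable} we mean a pair $\bX=(X,\Omega)$, where $X$ takes values in $\ZZZ$. Whenever we
form expressions in independent copies $(X_i,\Omega_i)$ of $\bX$, \emph{all entropies and mutual informations are
understood to be conditioned on all the $\Omega_i$.} With this convention, put $H(\bX)=H(X)$ and
$H_a(\bX)=H(\sum_i a_iX_i)$ for an integer vector $a$. From two independent copies of $\bX$ we form its \emph{sum} and its
\emph{fibre},
$$\bX^+=\big(X+X',(\Omega,\Omega')\big),\qquad \bX^-=\big(X,(\Omega,\Omega',X+X')\big).$$
Finally, from four independent copies we define
$$J(\bX)=I\big(X_1+X_2\,;\,X_1+X_1',\,X_2+X_2'\,\big|\,X_1+X_1'+X_2+X_2'\big).$$

\begin{lemma}\label{Fibre2} For every integer vector $a$ we have $H_a(\bX^+)+H_a(\bX^-)\leq 2H_a(\bX)$. Moreover,
$$H(\bX^+)+H(\bX^-)=2H(\bX),\qquad H_{(1,1)}(\bX^+)+H_{(1,1)}(\bX^-)+J(\bX)=2H_{(1,1)}(\bX).$$
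\end{lemma}

\noindent{\it Proof.} Let $U=\sum a_iX_i$ and $U'=\sum a_iX_i'$. By the chain rule,
$$2H_a(\bX)=H(U+U')+H(U|U+U')=H_a(\bX^+)+H_a(\bX^-)+I\big(U;(X_i+X_i')_i\,\big|\,U+U'\big).$$
The last term is nonnegative. It vanishes for $a=(1)$ and equals $J(\bX)$ for $a=(1,1)$. \qed

\vskip.125in

Our last lemma turns an entropy estimate into a set of large energy. For $\ZZZ$-valued $U,V$ and arbitrary $\Omega$, define
$$e(U,V|\Omega)=H(U-V|\Omega)-2H(U,V|\Omega)+\tfrac32H(U|\Omega)+\tfrac32H(V|\Omega).$$

\begin{lemma}\label{Energy} Given $M\geq1$ and $0<\delta\leq1$, there is $C=C(M,\delta)$ for which the following holds
whenever $K\geq C$. Suppose that $U$ and $V$ take values in a set $S$ with $|S|\leq K^M|A|$, and that
$$H(U|\Omega),\ H(V|\Omega)\geq\ell-ML,\qquad e(U,V|\Omega)\leq\rho L$$
for some $\rho\leq1$. Then there is $A'\subset S$ with $|A'|\geq K^{-C}|A|$ and $E(A')\geq K^{-\rho-\delta}$.
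\end{lemma}

\noindent{\it Proof.} Put $\Lambda=\ell+ML$. We split the conditional distribution of $U$ into the dyadic level sets
$$B(\omega,i)=\{u:2^{-i-1}<\PP(U=u|\Omega=\omega)\leq2^{-i}\}.$$
Let $i$ be the random index with $U\in B(\Omega,i)$, and let $B=B(\Omega,i)$. Then
$$|B|\leq2^{i+1},\qquad H(U|\Omega)-1\leq\EE\, i\leq H(U|\Omega),\qquad \PP(i\geq\Lambda+x)\leq2^{-x}\quad(x\geq0).$$
Hence $\EE|i-\Lambda|\leq2ML+4$. Since $i$ is an integer, this implies $H(i)=O_M(\log L)$. Define $i'$ and $B'$ from $V$ in the same way, and put
$\Omega'=(\Omega,i,i')$. Passing from $\Omega$ to $\Omega'$ changes any conditional entropy by $O_M(\log L)$. As
$H(U|\Omega')\leq\EE\log|B|\leq H(U|\Omega)+1$, we have
$$\EE\log|B|=H(U|\Omega)+O_M(\log L),$$
and similarly for $B'$ and $V$.

Condition on a value of $\Omega'$, and take two conditionally independent copies of $(U,V)$ given $U-V$. The resulting
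quadruple has entropy $2H(U,V)-H(U-V)$. It is a solution of $u-v=u'-v'$ with $u,u'\in B$ and $v,v'\in B'$. By
Cauchy-Schwarz, the number of such solutions is
$$\sum_z|B\cap(B+z)|\,|B'\cap(B'+z)|\leq\big(E(B)|B|^3E(B')|B'|^3\big)^{\frac12}.$$
Take logarithms and average over $\Omega'$. If $B''$ is $B$ or $B'$ with equal probability, we obtain
$$\EE\log\frac1{E(B'')}\leq\rho L+O_M(\log L),\qquad \EE(\Lambda-\log|B''|)\leq2ML+O_M(\log L).$$
So when $K$ is large, some value $A'$ of $B''$ satisfies
$$\log\frac1{E(A')}+\frac{\delta}{4M}(\Lambda-\log|A'|)\leq(\rho+\delta)L.$$
Both terms on the left are nonnegative, and both conclusions follow. \qed

\section{Main result}

\begin{theorem}\label{main} Let $\epsilon_0=3-\frac32\log_23$.
\begin{enumerate}
\item[(a)] For each $0<\epsilon<\frac15$ there are $c,C>0$, depending only on $\epsilon$, so that if $A$ is a finite nonempty subset of an
abelian group with $|A-A|\leq K|A|$, then there is $A'\subset A-A$ with
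$$|A'|\geq K^{-C}|A|\qquad\text{and}\qquad E(A')\geq\frac{c}{K^{1-\epsilon}}.$$
\item[(b)] For each $0<\epsilon<\epsilon_0$ the same conclusion holds with $A'\subset qA-qA$, where $q$ depends only
on $\epsilon$.
\item[(c)] For each $\epsilon>\epsilon_0$ and all $c,C>0$, there are $d$, $K$ and $A\subset\mathbb{Z}^d$ with
$|A-A|\leq K|A|$ so that every $A'$ satisfying \eqref{related} has $E(A')<\frac{c}{K^{1-\epsilon}}$.
\end{enumerate}
\end{theorem}

In (a) and (b) we may assume that $K$ is large in terms of $\epsilon$. Otherwise we take $A'=A-a$ for some
$a\in A$, whose energy is at least $\frac1K$. Thus it is enough to produce variables to which Lemma \ref{Energy} applies.
In both parts we write down many candidates and show that a weighted average of their values $e(U,V|\Omega)$ is
small. In (a) the candidates come from intersecting translates of $A$. In (b) they come from long sums.

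\subsection{The difference set case: ($\epsilon<\frac15$)}

Let $X_1,X_2,\dots$ be independent and uniform on $A$. For a finite nonempty set $B$ of indices, let $D_B$ be the family
of all differences $X_i-X_{i'}$ with $i,i'\in B$. Define $\gamma_n$ by
$$H(D_B)=(n-1)\ell+\gamma_n\qquad\text{when } |B|=n.$$
Then $\gamma_1=0$, and $\gamma_{n+1}-\gamma_n=H(X_{n+1}-X_1|D_{\{1,\dots,n\}})-\ell$. This entropy is at least
$H(X_{n+1})=\ell$ and at most $\log|A-A|$. Therefore
\begin{equation}\label{gamma}
0\leq\gamma_{n+1}-\gamma_n\leq L.
\end{equation}

\begin{lemma} For all integers $t,w\geq1$ there are $U,V$ with values in $A-A$, and $\Omega$, so that
$H(U|\Omega)=H(V|\Omega)\geq\ell-tL$ and $e(U,V|\Omega)$ equals
$$e_{t,w}=\gamma_{2t}-\gamma_t-\gamma_w+3\gamma_{t+w}-2\gamma_{2t+w}.$$
\end{lemma}

\noindent{\it Proof.} Take disjoint sets of indices $B_1,B_2,B_3$ of sizes $t,t,w$, containing $1,2,3$ respectively. Put
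$$\Omega=(D_{B_1},D_{B_2},D_{B_3}),\qquad U=X_1-X_3,\qquad V=X_2-X_3.$$
The three components of $\Omega$ are independent. Knowing $U$, $D_{B_1}$ and $D_{B_3}$ is the same as knowing
$D_{B_1\cup B_3}$, and similarly for $V$, for $U-V$ and for the pair $(U,V)$. Hence
\begin{align*}
H(U|\Omega)=H(V|\Omega)&=\ell+\gamma_{t+w}-\gamma_t-\gamma_w,\\
H(U-V|\Omega)&=\ell+\gamma_{2t}-2\gamma_t,\\
H(U,V|\Omega)&=2\ell+\gamma_{2t+w}-2\gamma_t-\gamma_w.
\end{align*}
These give the formula, and \eqref{gamma} gives the lower bound. \qed

\vskip.125in

We use the two cases
$$e_{t,t}=4\gamma_{2t}-2\gamma_t-2\gamma_{3t},\qquad e_{t,2t}=3\gamma_{3t}-\gamma_t-2\gamma_{4t}.$$
Eliminating $\gamma_{3t}$, we find
$$3e_{t,t}+2e_{t,2t}=8(\gamma_{2t}-\gamma_t)-4(\gamma_{4t}-\gamma_{2t}).$$
Divide by $t$ and sum over $t=1,2,4,\dots,2^{n-1}$. The right side telescopes to
$$8\gamma_2-2^{3-n}(\gamma_{2^{n+1}}-\gamma_{2^n})\leq8L.$$
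The weights on the left add up to $10(1-2^{-n})$. So for some $t<2^n$ and some $w$,
$$e_{t,w}\leq\frac{4L}{5(1-2^{-n})}.$$
Choose $n$ and $\delta>0$ with $\frac{4}{5(1-2^{-n})}+\delta\leq1-\epsilon$. Lemma \ref{Energy}, with $S=A-A$ and $M=2^n$,
now proves (a). \qed

\subsection{The iterated sumset case: ($\epsilon<\epsilon_0$)}

Let $j$ be a large integer, to be chosen in terms of $\epsilon$. Constants implied by $O(\cdot)$ are absolute, those implied by
$O_j(\cdot)$ depend only on $j$, and $o(1)$ tends to zero as $j\to\infty$, uniformly in $A$ and $K$. For a conditioned
variable $\bX$, we use independent copies to define the nonnegative quantities
$$\tau(\bX)=H(X_1+X_2)-H(X),\qquad \Psi(\bX)=H\Big(\sum_{i=0}^j2^i(X_i-X_i')\Big)-H(X).$$

The plan is as follows. First we find a variable for which dilation by $2^j$, as measured by $\Psi$, costs only about $jL$ in
entropy. Then we show that a sum of about $4^j$ independent terms costs no more than this. The reason is that the binomial
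distribution with $4^j$ trials has width about $2^j$. Thus doubling the number of summands costs $\frac12L$ on average,
and this is converted into energy at the end.

\begin{lemma}\label{Start} There is a random variable $X$ with values in $A^{(2)}$ so that, with trivial conditioning,
$$H(X)\geq\ell-(j+4)^2L,\qquad\tau(X)\leq2L,\qquad\Psi(X)\leq(j+4)L.$$
\end{lemma}

\noindent{\it Proof.} Let $\eta=(j+4)^{-2}$ and
$$F(U,V)=H^*(U,V)-\frac{1+\eta}{2}\big(H(U)+H(V)\big)+\eta\ell.$$
By compactness, we may choose $(U_0,V_0)$ minimizing $F$ among pairs with values in $A$ and $-A$ respectively. Comparison
with the uniform distributions shows that $F(U_0,V_0)\leq L$. Since $H^*(U_0,V_0)\geq\max(H(U_0),H(V_0))$, it follows that
$\max(H(U_0),H(V_0))\geq\ell-L/\eta$.

Let $U,V$ be any random variables, independent of $U_0,V_0$, and let $k\in\mathbb{Z}$. By the chain rule,
$$H(U)+H(U_0)=H(U+kU_0)+H(U_0|U+kU_0),$$
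and likewise for $V$. Together with Lemma \ref{Fibre1}, this shows that $F(U,V)+F(U_0,V_0)$ is at least
$F(U+kU_0,V+kV_0)$ plus an average of values of $F$ at conditionings of $U_0$ and $V_0$. These conditionings still take values in $A$ and
$-A$. So by minimality,
\begin{equation}\label{Petridis}
F(U+kU_0,V+kV_0)\leq F(U,V).
\end{equation}
As $F$ is symmetric, \eqref{Petridis} also holds with $U_0$ and $V_0$ interchanged.

Let $Z$ be the sum of independent copies of $U_0$ and $V_0$. By \eqref{Petridis} we have $F(Z,Z)\leq F(V_0,U_0)\leq L$. Applying
both forms of \eqref{Petridis} repeatedly, we get $F(T,T)\leq L$ for every integer combination
$T=Z_0+\sum_i k_iZ_i$ of independent copies of $Z$. That is,
\begin{equation}\label{step}
H^*(T,T)\leq H(T)+L+\eta(H(T)-\ell).
\end{equation}

Take $X=Z_0-Z_1$. It is symmetric, takes values in $A^{(2)}$, and satisfies $\ell-L/\eta\leq H(X)\leq\ell+4L$. Let
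$D,D_0,\dots,D_j$ be independent copies of $X-X'$, where $X'$ is an independent copy of $X$, and consider the list
$$X,\quad D,\quad D+D_0,\quad D+D_0+2D_1,\quad\dots,\quad D+\sum_{i=0}^j2^iD_i.$$
Every entry satisfies \eqref{step}. Every entry after the first is distributed as the sum of two suitably coupled copies of
the one before it. Indeed, for the first two steps we take independent copies. For the later steps we take two copies of
$D+\sum_{i\leq r}2^iD_i$ which share $D_0,\dots,D_r$ and have independent values of $D$.

By induction along the list, each of the $j+2$ steps raises the entropy by at most $(1+\frac2{j+4})L\leq2L$, and all
the entropies are at most $\ell+(2j+8)L$. The first step gives $\tau(X)\leq2L$. The total increase is at most $(j+4)L$, and
removing the independent summand $D$ from the last entry does not increase its entropy. This bounds $\Psi(X)$. \qed

\vskip.125in

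We now fix the parameters
$$n=4^j,\qquad j\leq2^s<2j,\qquad R=n+s,\qquad t=2^R,$$
where $s$ is an integer. Call $\bX$ \emph{$q$-bounded} if $X$ takes values in $A^{(q)}$ and $H(\bX)\geq\ell-qL$. In that case
$H(\bX)\leq H(\bX^+)\leq\ell+4qL$. So by Lemma \ref{Fibre2}, both $\bX^+$ and $\bX^-$ are $6q$-bounded.

\begin{lemma}\label{Descent} There is an $O_j(1)$-bounded conditioned variable $\bX$ whose iterated sums $\bX_0=\bX$,
$\bX_{r+1}=\bX_r^+$ satisfy, for $0\leq r\leq R$,
$$\Psi(\bX_r)\leq(j+O(\sqrt j))L,\qquad\tau(\bX_r)=O(\sqrt j)L,\qquad J(\bX_r)\leq\frac{L}{2^nn^2}.$$
\end{lemma}

\noindent{\it Proof.} Let $\Phi=\Psi+\sqrt j\,\tau\geq0$. By Lemma \ref{Fibre2}, every conditioned variable $\bY$ satisfies
\begin{equation}\label{Phi}
\Phi(\bY^+)+\Phi(\bY^-)+J(\bY)\leq2\Phi(\bY).
\end{equation}
Put $\kappa=2^{-R-1-n}n^{-2}$. A \emph{descendant} of $\bX$ is anything obtained from it by at most $R+1$ operations
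$\bY\mapsto\bY^{\pm}$. Start with the variable of Lemma \ref{Start}, which has $\Phi\leq(j+4+2\sqrt j)L$. As long as the
current variable has a descendant at which $\Phi$ is smaller by more than $\kappa L$, pass to that descendant. This stops after
$O_j(1)$ moves, at an $O_j(1)$-bounded variable $\bX$ with $\Phi(\bX)\leq(j+4+2\sqrt j)L$.

The function $y(\bY)=\Phi(\bY)-\Phi(\bX)+\kappa L$ is nonnegative on the descendants of $\bX$. So \eqref{Phi} gives
$$y(\bX_{r+1})+J(\bX_r)\leq2y(\bX_r)\qquad(0\leq r\leq R).$$
Since $y(\bX_0)=\kappa L$, we obtain $y(\bX_r)\leq2^r\kappa L$ and $J(\bX_r)\leq2^{r+1}\kappa L$. The second inequality is the required bound on $J$. The first gives
$\Phi(\bX_r)\leq\Phi(\bX)+L$, which bounds $\Psi$ and $\tau$. \qed

\vskip.125in

Fix this $\bX$, and recall our convention that entropies are conditioned on the $\Omega$'s of all the copies in use. Let $S_u$ denote
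a sum of $u$ independent copies of $X$, and put
$$h_u=H(S_u),\qquad\tau_*=\max_{0\leq r\leq R}\tau(\bX_r)=O(\sqrt j)L.$$
Note that $\tau(\bX_r)=h_{2^{r+1}}-h_{2^r}$. By Lemma \ref{KV}, the increments $h_{u+1}-h_u$ are nonincreasing. Given
$1\leq u\leq t$, choose $r$ with $2^{r+1}\leq u+1<2^{r+2}$. Then
\begin{equation}\label{increment}
h_{u+1}-h_u\leq\frac{h_{2^{r+1}}-h_{2^r}}{2^r}\leq\frac{4\tau_*}{u+1}.
\end{equation}

Take independent copies $X_\sigma$ indexed by $\sigma\in\{0,1\}^n$, and for $1\leq k\leq n$ define
$$W=\sum_\sigma X_\sigma,\qquad Q_k=\sum_{\sigma:\ \sigma_k=1}X_\sigma,\qquad P_k=Q_1+\dots+Q_k.$$
Since $Q_k$ and $W-Q_k$ are independent,
\begin{equation}\label{half}
H(Q_k|W)=2h_{2^{n-1}}-h_{2^n}\geq h_{2^n}-2\tau_*.
\end{equation}
The next two lemmas say that, given $W$, the $Q_k$ are almost independent and yet their sums are small.

\begin{lemma}\label{Independent} For $1\leq k<n$ we have $I(P_k;Q_{k+1}|W)\leq L/n^2$.
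\end{lemma}

\noindent{\it Proof.} Consider an array of independent copies of $\bX$ with $2^r$ rows and two columns. Let $J_r$ be the mutual
information between the sum of the first column and the list of row sums, given the total. Then $J_0=0$. We claim that
$$J_{r+1}\leq J(\bX_r)+2J_r.$$
Split an array with $2^{r+1}$ rows into upper and lower halves. Let their totals be $W_1,W_2$ and their first column sums be
$C_1,C_2$. By the chain rule,
$$J_{r+1}=I(C_1+C_2;W_1,W_2|W_1+W_2)+I(C_1+C_2;\text{row sums}\,|W_1,W_2).$$
The first term is $J(\bX_r)$. The second is at most $I(C_1,C_2;\text{row sums}\,|W_1,W_2)$, which equals $2J_r$ because the
halves are independent. This proves the claim, and Lemma \ref{Descent} now gives $J_{n-1}\leq L/n^2$.

Arrange the $X_\sigma$ in two columns according to $\sigma_{k+1}$, with rows indexed by the other coordinates. Then $Q_{k+1}$ is a
column sum and $P_k$ is a function of the row sums. \qed

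\begin{lemma}\label{Small} There is $g=(j+O(\sqrt j\log j))L$ so that $H(P_k|W)-H(Q_1|W)\leq g$ for $1\leq k\leq n$.
\end{lemma}

\noindent{\it Proof.} Let $N_i,N_i'$, for $0\leq i\leq j$, be copies of $S_t$, independent of each other and of everything else. Put
$$\Xi=\sum_{i=0}^j2^i(N_i-N_i'),\qquad\text{so that}\qquad H(\Xi)=h_t+\Psi(\bX_R).$$
We first estimate the cost of adding to $\Xi$ a multiple of a further independent copy of $X$.

Let $1\leq b\leq t$ and $u=\lfloor t/b\rfloor$. We can write $S_t+bX$ as a sum of $b$ variables of the form $S_u+X$, which are conditionally independent
given $X$, and an independent remainder. So by \eqref{increment},
$$I(X;S_t+bX)\leq b(h_{u+1}-h_u)\leq\frac{4\tau_*b^2}{t}.$$
Now let $a$ be an integer with $|a|\leq n$. Write $|a|=\sum_{i=0}^jb_i2^i$, where $b_i\in\{0,1\}$ for $i<j$ and
$0\leq b_j\leq|a|/2^j$. If $a\geq0$, then $\Xi+aX$ is a function of the variables $N_i+b_iX$ and $N_i'$. If $a<0$, it is a
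function of the variables $N_i$ and $N_i'+b_iX$. In either case,
\begin{equation}\label{cost}
H(\Xi+aX)-H(\Xi)=I(X;\Xi+aX)\leq\frac{4\tau_*}{t}\sum_ib_i^2\leq\frac{4\tau_*}{t}\Big(j+\frac{a^2}{n}\Big).
\end{equation}

We have $P_k-\lfloor k/2\rfloor W=\sum_\sigma a_\sigma X_\sigma$, where $a_\sigma=\sigma_1+\dots+\sigma_k-\lfloor k/2\rfloor$.
The mean of $a_\sigma^2$ is at most $\frac{k+1}4\leq n$. By \eqref{KVsum}, \eqref{cost} and $t\geq j2^n$,
$$H(P_k|W)\leq H\Big(\Xi+\sum_\sigma a_\sigma X_\sigma\Big)\leq H(\Xi)+\frac{4\tau_*}{t}2^n(j+1)\leq h_t+\Psi(\bX_R)+8\tau_*.$$
Finally, $h_t\leq h_{2^n}+s\tau_*$. By \eqref{half} we conclude that
$$H(P_k|W)-H(Q_1|W)\leq\Psi(\bX_R)+(s+10)\tau_*,$$
and Lemma \ref{Descent} finishes the proof. \qed

\vskip.125in

We next replace approximate independence by exact independence. Put $m=n/2^s$, so that $\log m=2j-O(\log j)$.

\begin{lemma}\label{Growth} There are random variables $\Theta,Y_1,\dots,Y_m$ with the following properties. The $Y_i$ take values in $A^{(q)}$ for
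some $q=O_j(1)$, and they are independent and identically distributed given $\Theta$. The nondecreasing function
$f(u)=H(Y_1+\dots+Y_u|\Theta)$ satisfies
$$f(1)\geq\ell-O_j(1)L,\qquad f(m)-f(1)\leq(1+o(1))jL.$$
\end{lemma}

\noindent{\it Proof.} Since $P_1=Q_1$, Lemma \ref{Small} and the pigeonhole principle give $1\leq k<n$ with
$$H(P_k+Q_{k+1}|W)-H(P_k|W)\leq\frac{g}{n-1}.$$
Let $\Theta$ consist of $P_k$, $W$ and all the $\Omega_\sigma$. Let the $Y_i$ be conditionally independent copies of $Q_{k+1}$
given $\Theta$. We apply Lemma \ref{Copies} to $P=P_k$ and $Y=Q_{k+1}$, conditioned on $W$ and the $\Omega_\sigma$. By Lemmas
\ref{Independent} and \ref{Small},
$$f(m)-f(1)\leq g+\frac{mg}{n-1}+\frac{2m^2L}{n^2}\leq\Big(1+\frac2j\Big)g+2L=(1+o(1))jL.$$
By Lemma \ref{Independent} and \eqref{half}, $f(1)\geq H(Q_{k+1}|W)-L\geq h_1-2\tau_*-L$. The remaining assertions hold because $\bX$ is
$O_j(1)$-bounded. \qed

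\vskip.125in

We can now finish the proof of (b). For $1\leq u\leq m/4$, let $U$, $V$ and $T$ be sums of disjoint blocks of $u$, $u$ and $2u$ of the $Y_i$.
Put $\Omega=(\Theta,U+V+T)$. Conditional independence gives
\begin{align*}
H(U|\Omega)=H(V|\Omega)&=f(u)+f(3u)-f(4u),\\
H(U+V|\Omega)&=2f(2u)-f(4u),\\
H(U,V|\Omega)&=2f(u)+f(2u)-f(4u).
\end{align*}
Thus $U$ and $-V$ take values in $A^{(qm)}$ and have conditional entropy at least $\ell-O_j(1)L$. Writing
$\Delta_v=f(v+1)-f(v)\geq0$, we see that $e(U,-V|\Omega)$ equals
$$e_u=3f(3u)-f(u)-2f(4u)=\sum_{u\leq v<3u}\Delta_v-2\sum_{3u\leq v<4u}\Delta_v.$$

By the pigeonhole principle, there is $u_0=4^a$, with $a$ an integer between $\sqrt j$ and $2\sqrt j$, so that
$$f(4u_0)-f(u_0)=O(\sqrt j)L.$$
In the sum $\sum_{u=u_0}^{m/4}e_u/u$, the coefficient of $\Delta_v$ is
$$\sum_{v/3<u\leq v}\frac1u-2\sum_{v/4<u\leq v/3}\frac1u,$$
where both sums are restricted to $u_0\leq u\leq m/4$. This vanishes for $v<u_0$, and it is always $O(1)$. If $v>3m/4$, the
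first sum is empty and the coefficient is at most $0$. If $4u_0\leq v\leq3m/4$, the restriction does not affect the second sum, so
the coefficient is at most
$$\ln3-2\ln\tfrac43+O(1/u_0)=\ln\tfrac{27}{16}+o(1).$$
Therefore, by Lemma \ref{Growth},
$$\sum_{u=u_0}^{m/4}\frac{e_u}{u}\leq\Big(\ln\frac{27}{16}+o(1)\Big)jL,\qquad\text{while}\qquad
\sum_{u=u_0}^{m/4}\frac1u=(2\ln2+o(1))j.$$
It follows that for some $u$,
$$e_u\leq\Big(\frac12\log\frac{27}{16}+o(1)\Big)L=(1-\epsilon_0+o(1))L.$$
Fix $j$ so large that the $o(1)$ term is at most $\delta=\frac12(\epsilon_0-\epsilon)$. Lemma \ref{Energy}, with
$S=A^{(qm)}$ and $M=O_j(1)$, then proves (b). \qed

\subsection{The large $\epsilon$ case: ($\epsilon>\epsilon_0$)}

Let $\beta_d$ be the normalized additive energy of a Euclidean ball in $\mathbb{R}^d$, defined using Lebesgue measure. The sharp
Hausdorff-Young inequality \cite{Be} gives
$$\beta_d\leq\Big(\frac{4}{3\sqrt3}\Big)^d=2^{-(1-\epsilon_0)d}.$$
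Part (c) is a quick consequence of the following result, which is the simplified form of the main theorem stated in the introduction
of \cite{Shao}.

\begin{theorem}[Shao] Let $d\geq2$ and $\xi>0$. If $B$ is a finite subset of a torsion-free abelian group and
$E(B)\geq\beta_d+\xi$, then some generalized arithmetic progression of rank at most $d-1$ contains at least $c(d,\xi)|B|$
elements of $B$, where $c(d,\xi)>0$.
\end{theorem}

Take $A=\{1,\dots,N\}^d$ and $K=2^d$. Suppose that $A'\subset\mathbb{Z}^d$ satisfies \eqref{related} and that
$E(A')\geq2K^{-(1-\epsilon_0)}$. By Shao's theorem, some $A''\subset A'$ with $|A''|\geq c_d|A'|$ lies in an affine
hyperplane, where $c_d>0$ depends only on $d$. One of the coordinate directions is transverse to this hyperplane, and $A$ contains $N$ points on a line in that direction. Hence
$$K^C|A|\geq|A''-A|\geq N|A''|\geq c_dNK^{-C}|A|,$$
which is false when $N$ is large in terms of $d$ and $C$. For such $N$, every $A'$ satisfying \eqref{related} has
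$E(A')<2K^{-(1-\epsilon_0)}$. This is less than $cK^{-(1-\epsilon)}$ once $d$ is large. This proves (c) and completes the proof of
Theorem \ref{main}. \qed

\end{document}
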